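# A short proof of the linear lower bound for the Ulrich complexity of hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopez, Raychaudhury and Takahashi proved that the rank of an Ulrich bundle on a smooth hypersurface is, essentially, at least the dimension. We give a short proof, in which one differential inequality for power series replaces their estimates of sums over partitions. The proof is uniform in the dimension and the degree, so it also removes the correction that their bound needs in dimension at most 42.

## 1. Introduction

Let $X\subset\mathbb P^{n+1}$ be a smooth complex hypersurface of dimension $n$ and degree $d\ge 2$. A vector bundle $E$ on $X$ is *Ulrich* if $H^i(X,E(-p))=0$ for all $i\ge0$ and $1\le p\le n$. Nonzero Ulrich bundles exist on $X$ [HUB], and their least rank is the *Ulrich complexity* $\operatorname{uc}(X)$.

### Known results

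A conjecture of Buchweitz, Greuel and Schreyer [BGS] predicts that $\operatorname{uc}(X)\ge 2^{\lfloor (n-1)/2\rfloor}$. Bläser, Eisenbud and Schreyer [BES, Thm. 3.1] proved that $\operatorname{uc}(X)\ge\sqrt{n+2}-1$.

The best known bound for arbitrary degree is due to Lopez, Raychaudhury and Takahashi [LRT, Thm. 1]. Put
$$
F(m)=\min\left\{2m,\ \frac{30\pi^2(2m-1)(2m-3)}{24d^2(2m-3)\sin^2\frac{\pi}{d}+5\pi d(2m-1)\sin\frac{\pi}{d}}\right\},
$$
which equals $2m$ for $m\ge21$. For $n\ge6$ and $d\ge3$, they prove that $\operatorname{uc}(X)$ is at least $F(\frac{n-1}2)$ if $n$ is odd, at least $F(\frac{n-2}2)$ if $n$ is even, and at least $F(\frac n2)$ if $n$ is even and $X$ is very general.

More recently, Dhillon, Ramanathan and Visscher [DRV, Cor. 3.5] showed that every Ulrich rank is divisible by $p^{\lfloor s/(p-1)\rfloor}$ for each prime $p\mid d$, where $s=\lfloor (n-1)/2\rfloor$. Lopez and Takahashi [LT] obtained related divisibility results. These bounds are exponential in $n$ for fixed $d$. They are trivial when all prime factors of $d$ exceed $n$, so they do not imply the theorem of [LRT]. I know of no proof of that theorem other than the original one.

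### What is new

We give a short proof of the following statement.

**Theorem.** *Let $X\subset\mathbb P^{n+1}$ be a smooth complex hypersurface of dimension $n\ge3$ and degree $d\ge2$.*

* (a) *If $n$ is odd, then $\operatorname{uc}(X)\ge n-1$.*
* (b) *If $n$ is even, then $\operatorname{uc}(X)\ge n-2$.*
* (c) *If $n$ is even, $d\ge3$ and $X$ is very general, then $\operatorname{uc}(X)\ge n$.*

Since $F(m)\le 2m$, this contains every case of [LRT, Thm. 1]. It is slightly stronger in low dimensions. For example, for $n=7$ and large $d$ it gives $6$ instead of $5$.

The obstruction is the one found in [LRT]: for $m=\lfloor n/2\rfloor$, the Chern class $c_{2m}$ of a suitable rational twist of $E$ must vanish if the rank $r$ is less than $2m$. The formula for $\operatorname{ch}(E)$ and the use of Euler's product also come from [LRT], and we reprove what we need. The class in question is given by one coefficient of a power series $e^{-rA}$, and the difficulty is to show that this coefficient is not zero.

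In [LRT] the coefficient is expanded as a sum over partitions. The contribution of the partitions of each length is estimated, and one term is shown to outweigh all the others. The function $F$ and a numerical analysis of it come out of these estimates.

The new idea is to write $e^{-rA}=\cosh rA-\sinh rA$ and compare the two halves with each other, without estimating either one. The comparison follows in one line from the coefficientwise inequality $2xAA'\preceq A$. A smaller simplification is that we read $\operatorname{ch}(E)$ off the Hilbert polynomial (compare [DRV, §2]), so no resolution of $E$ is needed.

### Standard facts used

We use Hirzebruch–Riemann–Roch and the splitting principle [F, §15.2 and §3.2], and Euler's product
$$\sinh z=z\prod_{\ell\ge1}\left(1+\frac{z^2}{\pi^2\ell^2}\right).$$
Let $H$ denote the hyperplane class of $X$. Like [LRT], we also use the following classical fact.

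**(L)** *Under the hypotheses of (a) or (c), every algebraic class in $H^{2k}(X,\mathbb Q)$ is a multiple of $H^k$.*

For $2k\ne n$ this follows from the Lefschetz hyperplane theorem and Poincaré duality. For $2k=n$, which occurs only in (c), it is the Noether–Lefschetz theorem [D]; see also [S, Thm. 1.1].

## 2. A lemma on power series

For real formal power series, write $P\preceq Q$ if each coefficient of $P$ is at most the corresponding coefficient of $Q$. Multiplication by a series with nonnegative coefficients preserves this relation.

**Lemma.** *Let $0<h_1\le h_2\le\dots\le 2$, and put*
$$A(x)=\sum_{j\ge1}(2j-1)!\,h_j\,x^j .$$
*If $m$ is an integer and $0<r<2m$, then the coefficient of $x^m$ in $e^{-rA}$ is negative.*

*Proof.* Let $i,j\ge1$ and $s=i+j$. Then $h_ih_j\le 2h_s$, and
$$(2i-1)!\,(2j-1)!=(2s-2)!\Big/\binom{2s-2}{2i-1}\le(2s-3)!.$$
For a given $s\ge2$ there are $s-1$ such pairs $(i,j)$. So the coefficient of $x^s$ in $x(A^2)'$ is at most
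$$s\,(s-1)\,(2s-3)!\cdot 2h_s=s\,(2s-2)!\,h_s\le(2s-1)!\,h_s .$$
The coefficients of $x^0$ and $x^1$ in $x(A^2)'$ are zero. Hence
$$2xAA'\preceq A .$$
Multiply by $r\sinh(rA)/A=\sum_{k\ge0}r^{2k+2}A^{2k}/(2k+1)!$, which has nonnegative coefficients. This gives
$$2x\,(\cosh rA)'\preceq r\sinh rA .$$
Thus the coefficients $C$ and $S$ of $x^m$ in $\cosh rA$ and $\sinh rA$ satisfy $2mC\le rS$. We have $S>0$, because $rA\preceq\sinh rA$. Since $r<2m$, it follows that $C<S$. The coefficient of $x^m$ in $e^{-rA}$ is $C-S$, which is therefore negative. ∎

## 3. Proof of the Theorem

Let $E$ be an Ulrich bundle of rank $r\ge1$ on $X$. Its restriction to a smooth hyperplane section $Y$ is Ulrich, by the exact sequences
$$0\to E(-p-1)\to E(-p)\to E|_Y(-p)\to0\qquad(1\le p\le n-1).$$
So (b) follows from (a).

Assume now that we are in case (a) or (c), and put $m=\lfloor n/2\rfloor$. We must show that $r\ge2m$. We use cohomology with real coefficients. By (L), $\operatorname{ch}(E)$ is a polynomial in $H$.

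**Step 1: the Chern character.** The polynomial $\chi(E(t))$ has leading term $rd\,t^n/n!$ and vanishes at $t=-1,\dots,-n$. It therefore equals $rd\binom{t+n}{n}$. By Pascal's rule,
$$
\sum_{k=0}^{d-1}\chi(E(t-k))=rd\left[\binom{t+n+1}{n+1}-\binom{t-d+n+1}{n+1}\right]=rd\,\chi(\mathcal O_X(t)).
$$
It follows that
$$
\operatorname{ch}(E)\,\bigl(1+e^{-H}+\dots+e^{-(d-1)H}\bigr)=rd. \tag{1}
$$
Indeed, the difference $\gamma$ of the two sides is a polynomial in $H$, and Riemann–Roch gives $\int_X\gamma\, e^{tH}\operatorname{td}(X)=0$ for all integers $t$. If $\gamma$ had a lowest nonzero term $cH^k$, this polynomial in $t$ would have the nonzero leading term $cd\,t^{n-k}/(n-k)!$. So $\gamma=0$.

**Step 2: its expansion.** For small $z\in\mathbb C$, put $x=-d^2z^2/(4\pi^2)$. Euler's product gives
$$
\frac{d\,e^{-(d-1)z/2}}{1+e^{-z}+\dots+e^{-(d-1)z}}
=\frac{d\,\sinh(z/2)}{\sinh(dz/2)}
=\frac1{1-x}\prod_{\substack{\ell\ge2\\ d\nmid\ell}}\Bigl(1-\frac{x}{\ell^2}\Bigr)^{-1}
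=:\sum_{j\ge0}h_jx^j. \tag{2}
$$
Here the factors with $d\mid\ell$ have cancelled, and the factor with $\ell=1$ survives because $d\ge2$.

The product over $\ell\ge2$ in (2) converges locally uniformly for $|x|<4$. Its Taylor coefficients are nonnegative, and its constant term is $1$. The sum of these coefficients is its value at $x=1$, which is at most
$$\prod_{\ell\ge2}\frac{\ell^2}{(\ell-1)(\ell+1)}=2.$$
Multiplication by $1/(1-x)$ replaces the coefficients by their partial sums. Hence
$$1=h_0\le h_1\le h_2\le\dots\le2,$$
and the Lemma applies to $A(x)=\sum_{j\ge1}(2j-1)!\,h_jx^j$.

**Step 3: the rank.** Let $\alpha_1,\dots,\alpha_r$ be the Chern roots of $E$. Put
$$y_i=\alpha_i-\frac{d-1}{2}H,\qquad \xi=-\frac{d^2H^2}{4\pi^2}.$$
By (1), and by (2) with $H$ substituted for $z$,
$$\sum_{i=1}^r e^{y_i}=r\sum_{j\ge0}h_j\xi^j .$$
So the power sums $p_k=\sum_i y_i^k$ vanish for odd $k$, and $p_{2j}=r\,(2j)!\,h_j\xi^j$. Therefore
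$$
\prod_{i=1}^r(1+y_i)=\exp\Bigl(\sum_{k\ge1}(-1)^{k-1}\frac{p_k}{k}\Bigr)=e^{-rA(\xi)}. \tag{3}
$$

Suppose that $r<2m$. The left side of (3) has only $r$ factors, so its component in $H^{4m}(X,\mathbb R)$ is zero. By the Lemma, the corresponding component of the right side is a negative multiple of $\xi^m$. But $\xi^m\ne0$, because $2m\le n$. This contradiction proves that $r\ge2m$. ∎
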